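\documentclass[12pt]{iopart}

\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{iopams,cite}

\newtheorem{theorem}{Theorem}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sol}{\mathcal{S}}

\begin{document}
\title{Maximal energy-level crossings and number-parity effects in bosonic tunneling models of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
In a two-well boson model with interactions and tunneling of order at most $p$, no more than $p$ energy levels can coincide. The points where $p$ levels do meet are studied for every $p$ and every particle number $N\geq p$. For a generic leading term they are confined to an explicit lattice of couplings. Their number at each lattice point and each position in the spectrum, counted with topological charge, is a weight multiplicity of $so(2p)$. When the axes of the leading term are coplanar, as for pure $p$th-order tunneling, every charge is $+1$ and the count is exact. The known crossings of the pair-tunneling model and of the biaxial spin form the case $p=2$. The resulting number-parity effect in the ground state has period two in $N$ for even $p$, and period four for odd $p$.
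\end{abstract}

\section{Introduction}

Bosons which tunnel between two wells, both singly and in pairs, are described by
\begin{align}
H=\frac{k}{8}(N_1-N_2)^2-\frac{J}{2}(b_1^\dagger b_2+b_2^\dagger b_1)
-\frac{\Omega}{2}\left((b_1^\dagger)^2b_2^2+(b_2^\dagger)^2b_1^2\right).
\label{pair}
\end{align}
Here $b_1,b_2$ are canonical boson operators and $N_j=b_j^\dagger b_j$. The total number $N=N_1+N_2$ is conserved, and is held fixed throughout. Agboola, Isaac and Links \cite{ail} diagonalised (\ref{pair}) on the self-dual line $\Omega=k/2$. They located the level crossings on that line, and showed that the pattern depends on the parity of $N$.

More is known through the equivalence of (\ref{pair}) with a biaxial spin in a magnetic field. Garg \cite{garg} found equally spaced ground-state crossings for that system. Ke\c{c}ecio\u{g}lu and Garg \cite{kg} showed that all of its crossings lie on a lattice of field values, and counted them. Bruno \cite{bruno} derived topological sum rules for the crossings. Recently Ghassemi Tabrizi \cite{gt} identified the hidden symmetry at the lattice points, and proved that all the crossings are conical with a common charge. These works settle the problem for two-body Hamiltonians.

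Higher-order processes are less well understood. A fourth-order term moves the double crossings away from the lattice \cite{bruno}. In the related Kerr oscillator, a two-photon drive gives exact doublets at equally spaced detunings \cite{venk,ruiz}. With a three-photon drive an exact ground-state doublet has been found, which the third level joins only asymptotically \cite{bpgb}.

Our aim is to show that the exact lattice persists at every order, provided one looks at crossings of the largest possible multiplicity. We treat the general Hamiltonian with at most $p$-body terms,
\begin{align}
H=\sum_{l=0}^{p}\sum_{i,j=0}^{l}c^{(l)}_{ij}\,(b_1^\dagger)^i(b_2^\dagger)^{l-i}b_1^jb_2^{l-j},
\label{ham}
\end{align}
where each matrix $c^{(l)}$ is Hermitian. No symmetry is assumed. We determine where $p$ levels of (\ref{ham}) can meet, and count these points according to which levels are involved. For $p=2$ this returns the lattice, multiplicities and charges of \cite{kg,bruno,gt}. To our knowledge the results are new for every $p\geq3$.

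Two ideas are taken from \cite{kg}: rotating the Hamiltonian to narrow its band structure, and deforming it to a uniaxial limit. The counting uses a theorem of Mukhin, Tarasov and Varchenko \cite{mtv} on spaces of polynomials, and a character identity of Krattenthaler \cite{krat}. Lower bounds for the number of real spaces of polynomials with a given Wronskian were obtained in \cite{eg,mt}. The reality condition needed here, Hermiticity of a differential operator, is a different one.

Sect. 2 introduces the axes of a Hamiltonian and relates them to the duality of (\ref{pair}). The lattice is derived in Sect. 3, and the crossings are counted in Sect. 4. Sect. 5 specialises to the ground state, Sect. 6 treats number-parity effects, and Sect. 7 concludes.

\section{Axes and duality}

Fix $2\leq p\leq N$ and set
\[
M=N+1-p.
\]
Let $|m\rangle$, $m=0,\ldots,N$, be the normalised Fock states with $N_1=m$. Identify the $N$-particle space $V$ with the polynomials of degree at most $N$, through $z^m\leftrightarrow(b_1^\dagger)^m(b_2^\dagger)^{N-m}|{\rm vac}\rangle$. With $\partial=d/dz$ and $\theta=z\partial=N_1$, the $su(2)$ generators are
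\[
S^+=b_1^\dagger b_2=Nz-z^2\partial,\qquad S^-=b_2^\dagger b_1=\partial,\qquad S^z=\theta-N/2.
\]
Rotations act on $z$ by M\"obius transformations.

Let $\DD_p$ be the complex span of products of at most $p$ generators. Its Hermitian elements are the Hamiltonians (\ref{ham}). By the commutation and Casimir relations, each $L\in\DD_p$ has the form
\begin{align}
L=g_0(\theta)+\sum_{s=1}^p\left(g_s(\theta)(S^-)^s+(S^+)^sg_{-s}(\theta)\right),\qquad \deg g_{\pm s}\leq p-s.
\label{normal}
\end{align}
This form is unique because $N\geq p$, so $\dim\DD_p=(p+1)^2$. Since $L$ is a differential operator of order at most $p$,
\begin{align}
\dim\ker L\leq p\qquad\text{for } 0\neq L\in\DD_p.
\label{bound}
\end{align}
The same holds with $p-1$ in place of $p$.

The \emph{symbol} $\sigma(z)$ of $L$ is the coefficient of $\partial^p$. By (\ref{normal}) it can be any polynomial of degree at most $2p$, and it vanishes precisely when $L\in\DD_{p-1}$. It transforms as a binary form of degree $2p$, so a non-zero symbol has $2p$ zeros on the Riemann sphere. Checking on the generators shows that $L^\dagger$ has symbol $(-z^2)^p\,\overline{\sigma(-1/\bar z)}$. For Hermitian $L$ the zeros therefore come in antipodal pairs $e$ and $e^*=-1/\bar e$. Such a pair belongs to the spin component
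\begin{align}
A=\mathbf{u}\cdot\mathbf{S}=\frac{(1-|e|^2)S^z-\bar eS^+-eS^-}{1+|e|^2},
\qquad\text{with symbol}\quad \frac{(z-e)(1+\bar ez)}{1+|e|^2},
\label{axis}
\end{align}
where $\mathbf{u}$ is a unit vector, and $e=\infty$ corresponds to $A=-S^z$.

Write $\{X_1\cdots X_p\}$ for the average of a product over all orderings. It follows that every Hermitian element of $\DD_p$ with non-zero symbol is congruent modulo $\DD_{p-1}$ to $cT$, where $c>0$ and
\begin{align}
T=\{A_1\cdots A_p\},\qquad A_i=\mathbf{u}_i\cdot\mathbf{S}.
\label{top}
\end{align}
This is the Maxwell--Sylvester representation of a multipole \cite{dennis}. Except in examples we choose units with $c=1$. The $\mathbf{u}_i$ will be called the \emph{axes}, with coordinates $e_i$ as in (\ref{axis}). They are \emph{distinct} if $\mathbf{u}_i\neq\pm\mathbf{u}_j$ for $i\neq j$, which is the generic case.

As an illustration, (\ref{pair}) equals $\alpha(S^x)^2+\beta(S^z)^2-JS^x$ up to a constant, with $\alpha=-2\Omega$ and $\beta=k/2-\Omega$. Take $\Omega<0$ and $k<-2\Omega$. For $\beta\geq0$ the axes are $(\cos\phi,\pm\sin\phi,0)$ with $c=\alpha$. For $\beta\leq0$ they are $(\cos\phi,0,\pm\sin\phi)$ with $c=\alpha-\beta$. In both cases
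\begin{align}
c\cos\phi=\sqrt{\Omega(k+2\Omega)}.
\label{cphi}
\end{align}
The duality of \cite{ail} exchanges these two planes, and the self-dual line is where the two axes merge.

\section{The crossing lattice}

A \emph{crossing} for $T$ will mean a Hermitian operator $H\in T+\DD_{p-1}$ with $\dim\ker H=p$. Thus the degenerate energy is absorbed into the constant term. This leaves $p^2-1$ free couplings, which is the number required by the von Neumann--Wigner rule for $p$ levels to meet.

The \emph{height} $r\in\{0,\ldots,M\}$ of a crossing is its number of negative eigenvalues. The levels which meet are then the $(r+1)$th to the $(r+p)$th. Write $|n|=n_1+\cdots+n_p$.

\begin{theorem}\label{lattice}
If the axes are distinct, every crossing has the form
\begin{align}
H=\{(A_1-a_1)\cdots(A_p-a_p)\}+R,\qquad a_i=n_i-\frac{M}{2},
\label{form}
\end{align}
with $R\in\DD_{p-2}$ and a unique label $n\in\{0,1,\ldots,M\}^p$. Its height satisfies
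\begin{align}
r\equiv|n|\pmod 2.
\label{rule}
\end{align}
\end{theorem}

\begin{proof}
Rotate so that $A_i=S^z$. No term of $H$ then raises $m$ by $p$. Consider the symmetrised product in (\ref{form}), for arbitrary $a_1,\ldots,a_p$. To raise $m$ by $p-1$, each factor other than the $i$th must supply its multiple of $S^+$. The product $\gamma$ of these coefficients is non-zero, because the axes are distinct. Averaging $S^z(S^+)^t=(S^+)^t(S^z+t)$ over $t=0,\ldots,p-1$ shows that the part raising $m$ by $p-1$ is
\begin{align}
\gamma\,(S^+)^{p-1}\left(\theta-M/2-a_i\right).
\label{band}
\end{align}
An element of $\DD_{p-1}$ contributes only a multiple of $(S^+)^{p-1}$. So the corresponding part of $H$ is also given by (\ref{band}), for a unique complex number $a_i$.

The submatrix of $H$ with rows $p-1,\ldots,N$ and columns $0,\ldots,M$ is triangular. Its diagonal entries are non-zero multiples of $m-M/2-a_i$, for $m=0,\ldots,M$. It has size $M+1$ while $H$ has rank $M$, so one of these entries vanishes. This gives $a_i=n_i-M/2$.

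Define $R$ by (\ref{form}) with these values. It is a Hermitian element of $\DD_{p-1}$. In the $i$th frame it has no part changing $m$ by $\pm(p-1)$, so its symbol of order $p-1$ vanishes at $e_i$ and $e_i^*$. A form of degree $2p-2$ with $2p$ zeros is zero, and hence $R\in\DD_{p-2}$.

To prove (\ref{rule}) we first find the Wronskian $\mathcal{W}$ of $\ker H$, which is a form of degree $pM$. In the $i$th frame the adjoint of (\ref{band}) is $\bar\gamma(z\partial^p-n_i\partial^{p-1})$. Abel's formula then gives $\mathcal{W}'/\mathcal{W}=n_i/z+O(1)$, so $\mathcal{W}$ vanishes to order $n_i$ at $e_i$. Reversing $\mathbf{u}_i$ and the sign of $H$ gives order $M-n_i$ at $e_i^*$. In a frame where no $e_i$ is $0$ or $\infty$, therefore,
\begin{align}
\mathcal{W}(z)\propto\prod_{i=1}^p(z-e_i)^{n_i}(z+1/\bar e_i)^{M-n_i}.
\label{wronsk}
\end{align}

Stay in this frame, and let $\sim$ denote equality up to a positive factor. Arrange an orthonormal basis of $\ker H$ as the columns of an $(N+1)\times p$ matrix. Let $w_-$ and $w_+$ be its minors on the first and last $p$ rows. Up to positive factors these are the constant and leading coefficients of $\mathcal{W}$. By (\ref{wronsk}),
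\[
w_+\overline{w_-}\sim(-1)^{|n|}\prod_i\bar e_i^{\,M}.
\]
Let $\Delta$ be the minor of $H$ obtained by deleting the first $p$ rows and the last $p$ columns. This submatrix is triangular, and (\ref{axis}) gives $\Delta\sim\prod_i(-\bar e_i)^M$.

On the other hand, apply Jacobi's complementary minor identity to $H+t$ and let $t\to0$. Since $t(H+t)^{-1}$ tends to the projection onto $\ker H$, the result is
\[
\Delta=(-1)^{pM}\,w_+\overline{w_-}\prod_{E\neq0}E,
\]
where the product runs over the non-zero eigenvalues. Comparison shows that this product has sign $(-1)^{|n|}$. Its sign is also $(-1)^r$.
\end{proof}

\section{Counting the crossings}

It is convenient to include non-Hermitian operators. For $\sigma\neq0$ let $\Sol(\sigma)$ be the set of $L\in\DD_p$ with symbol $\sigma$ and $\dim\ker L=p$. These sets are uniformly bounded for bounded $\sigma$. Otherwise a limit point of $L/\|L\|$ would be a non-zero element of $\DD_{p-1}$ with a kernel of dimension at least $p$, contrary to (\ref{bound}). Being a bounded complex algebraic set, $\Sol(\sigma)$ is finite.

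Given $L_0\in\Sol(\sigma)$, let $\Pi$ and $\Pi'$ be the orthogonal projections onto $\ker L_0$ and $\ker L_0^\dagger$, with complements $Q$ and $Q'$. For $L$ near $L_0$ define the effective Hamiltonian
\begin{align}
h(L)=\Pi'L\Pi-\Pi'LQ\,(Q'LQ)^{-1}Q'L\Pi.
\label{eff}
\end{align}
It vanishes exactly when $\dim\ker L=p$. At fixed symbol, $h$ is a holomorphic map between spaces of dimension $p^2$ with an isolated zero at $L_0$. We call $L_0$ \emph{simple} if this zero has multiplicity one. For a crossing with $p=2$ this means that it is conical.

If $L_0$ is a crossing, $h$ restricts to a real map from Hermitian operators to Hermitian $p\times p$ matrices. The local degree of this map is the \emph{charge} of the crossing, as for Weyl points \cite{pfvp}. The target is oriented using any orthonormal basis of the kernel, the choice being immaterial as $U(p)$ is connected. The overall sign is fixed in Subsection 4.2. A simple crossing has charge $\pm1$.

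Let $K_{\lambda n}$ be the Kostka number, which counts semistandard Young tableaux of shape $\lambda$ having $n_i$ entries equal to $i$. Let ${\rm odd}(\lambda)$ be the number of columns of $\lambda$ with odd length. Summing over shapes with at most $p$ rows and $M$ columns, define
\begin{align}
\tau(n,r)=\sum_{\lambda\subseteq(M^p),\ {\rm odd}(\lambda)=r}K_{\lambda n}.
\label{tau}
\end{align}

\begin{theorem}\label{count}
Let $T$ be given by (\ref{top}).
\begin{itemize}
\item[(i)] If the axes are distinct, the charges of the crossings with label $n$ and height $r$ sum to $\tau(n,r)$. For $T$ outside a proper algebraic set, there are at least $\tau(n,r)$ such crossings.
\item[(ii)] If the axes are distinct and coplanar, every crossing is simple with charge $+1$. There are then exactly $\tau(n,r)$ crossings with label $n$ and height $r$.
\item[(iii)] For arbitrary axes, the charges of the crossings of height $r$ sum to
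\begin{align}
\mathcal{N}_r=\binom{r+p-1}{p-1}\binom{N-r}{p-1}\prod_{1\leq i<j\leq p-1}\frac{M+i+j}{i+j}.
\label{total}
\end{align}
\end{itemize}
\end{theorem}

When $\lambda$ is the decreasing rearrangement of $n$ we have $K_{\lambda n}=1$. So by (i), all $(M+1)^p$ lattice points of Theorem \ref{lattice} are occupied. The next three subsections prove Theorem \ref{count}.

\subsection{Spaces of polynomials}

We use the following case of the transversality theorem of \cite{mtv}. Let $x_1,\ldots,x_l$ be distinct real numbers, let $n_1,\ldots,n_l$ be non-negative integers, and let $\lambda$ be a partition of $\sum_i n_i$ with at most $p$ parts. Then there are exactly $K_{\lambda n}$ spaces $W$ of complex polynomials, of dimension $p$, such that
\begin{itemize}
\item[$\bullet$] the degrees occurring in $W$ are $\lambda_j+p-j$, for $j=1,\ldots,p$;
\item[$\bullet$] the orders of vanishing at each $x_i$ are $0,1,\ldots,p-2,\,p-1+n_i$.
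\end{itemize}

The Wronskian of such a space is proportional to $\prod_i(z-x_i)^{n_i}$. Let $D=\partial^p+\sum_jc_j\partial^{p-j}$ be the operator with kernel $W$. By Cramer's rule $c_j$ is a determinant divided by the Wronskian, and $c_j=O(z^{-j})$ at infinity. One basis element of $W$, together with its first $p$ derivatives, vanishes to order at least $n_i-1$ at $x_i$. So the poles of $c_j$ are simple, and
\[
L_W=\prod_{i=1}^l(z-x_i)\,D
\]
has polynomial coefficients. Two cases are needed.

(a) If $l=p$, the coefficient of $\partial^j$ in $L_W$ has degree at most $j$. Then $L_W$ has the form (\ref{normal}) with no raising terms. The polynomial $g_0$ is monic, and its zeros are the degrees occurring in $W$.

(b) If $l=2p$ and $\lambda=(M^p)$, then $W\subset V$ and infinity is a regular point. Thus $L_W$ also has polynomial coefficients after the change of chart $f(z)\mapsto z^Nf(1/z)$. Any operator of order at most $p$ with polynomial coefficients in both charts lies in $\DD_p$. Indeed its leading coefficient has degree at most $2p$, so one may subtract an element of $\DD_p$ with that symbol and use induction.

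Let $d_\lambda=\sum_{n_1,\ldots,n_p}K_{\lambda n}$, the dimension of the $gl(p)$-module of highest weight $\lambda$. Summing over $n_1,\ldots,n_{2p}$ in (b) gives the dimension of the $gl(2p)$-module $(M^p)$. Under $gl(p)\oplus gl(p)$ this module pairs each $\lambda\subseteq(M^p)$ with its complement in the rectangle, which has the same dimension. Therefore
\begin{align}
|\Sol(\sigma)|\geq\sum_{\lambda\subseteq(M^p)}d_\lambda^2\qquad\text{if $\sigma$ has $2p$ distinct real zeros.}
\label{many}
\end{align}

\subsection{Nearly parallel axes}

First let all axes equal $\hat{\mathbf z}$, so that $\sigma=z^p$. This is the analogue of the self-dual line. We claim that $\Sol(z^p)$ consists of the diagonal operators
\begin{align}
F(\theta)=\prod_{i=1}^p(\theta-m_i),\qquad 0\leq m_1<\cdots<m_p\leq N,
\label{diag}
\end{align}
with integer $m_i$. For $L\in\Sol(z^p)$, let $m_i$ be the degrees occurring in $\ker L$ and $o_i$ the orders of vanishing at $0$, both in increasing order. The Wronskian has no finite zero other than $0$, so $\sum o_i=\sum m_i$. The elements of degree at most $m_i$ form an $i$-dimensional space, which must contain one of order at least $o_i$. Hence $o_i\leq m_i$, equality holds throughout, and $z^{m_i}\in\ker L$. Now $L=F(\theta)$ by (\ref{bound}).

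Associate to (\ref{diag}) the partition $\lambda_j=m_{p+1-j}-(p-j)$, which ranges over all $\lambda\subseteq(M^p)$. Counting the integers $m\in[0,N]$ with $F(m)<0$ shows that the height of (\ref{diag}) is
\[
\lambda_1-\lambda_2+\lambda_3-\cdots={\rm odd}(\lambda).
\]

Now separate the axes by putting $e_i=\epsilon x_i$, with $x_1,\ldots,x_p$ real and distinct and $\epsilon>0$ small. Rescale $T$ by a positive factor so that its symbol $\sigma_\epsilon$ has coefficient $1$ at $z^p$. The coefficient at $z^{p-s}$ is then $\epsilon^s(\xi_s+O(\epsilon^2))$, where $\prod_i(z-x_i)=\sum_s\xi_sz^{p-s}$. By boundedness, every element of $\Sol(\sigma_\epsilon)$ is close to one of the operators (\ref{diag}). Near a given one write
\[
L=F(\theta)+U,\qquad U=g(\theta)+Y+\tilde Y^\dagger,\qquad Y=\sum_{s=1}^pg_s(\theta)\partial^s,
\]
where $\deg g\leq p-1$ and $\tilde Y$ has the same form as $Y$. In both $Y$ and $\tilde Y$ the \emph{leading} coefficient, that of $\theta^{p-s}\partial^s$, equals the coefficient of $z^{p-s}$ in $\sigma_\epsilon$. The other $p^2$ coefficients of $U$ are free.

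Give weight $s$ to the coefficients of the $s$th terms of $Y$ and $\tilde Y^\dagger$, and weight $1$ to those of $g$. If $\Gamma$ is the inverse of $F(\theta)$ off its kernel, extended by zero, then
\[
h=\sum_{t\geq0}(-1)^t\,\Pi U(\Gamma U)^t\Pi.
\]
A term of weight $s$ changes $m$ by at most $s$. So for $i<j$ the entries $h_{ij}=\langle m_i|h|m_j\rangle$ satisfy
\begin{align}
h_{ii}=g(m_i)+\cdots,\qquad h_{ij}=\eta_{ij}(Y)+\cdots,\qquad h_{ji}=\overline{\eta_{ij}(\tilde Y)}+\cdots.
\label{lead}
\end{align}
Here $\eta_{ij}$ is a polynomial, homogeneous of weight $m_j-m_i$, and the dots denote terms of higher weight.

When $g=\tilde Y=0$ the operator is triangular and the series terminates. Hence, for $Y$ of any size, $\eta(Y)=0$ if and only if $\dim\ker(F(\theta)+Y)=p$. The description of $\Sol(z^p)$ then gives
\begin{align}
\text{if the leading coefficients of $Y$ vanish and $\eta(Y)=0$, then $Y=0$.}
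\label{isolated}
\end{align}

Set the leading coefficients equal to $\xi_s$. Then $\eta(Y)=0$ is a system of $p(p-1)/2$ equations in as many unknowns, of which $p-s$ have weight $s$. Replace each unknown of weight $s$ by the $s$th power of a new variable. By (\ref{isolated}) there are no solutions at infinity. B\'ezout's theorem, after division by the degree of this substitution, gives the number of solutions with multiplicity as
\[
\frac{\prod_{i<j}(m_j-m_i)}{\prod_{s=1}^{p-1}s^{p-s}}=\prod_{i<j}\frac{m_j-m_i}{j-i}=d_\lambda.
\]
The last step is Weyl's dimension formula. Case (a) already supplies $d_\lambda$ distinct solutions $Y_W=L_W-F(\theta)$. These are therefore all the solutions, and each has non-zero Jacobian.

Return to the full equation $h=0$. Write each free coefficient of weight $s$ as $\epsilon^s$ times a new variable. Divide $h_{ii}$ by $\epsilon$, and $h_{ij},h_{ji}$ by $\epsilon^{m_j-m_i}$. The resulting system is analytic in $\epsilon$, and at $\epsilon=0$ it reduces to the displayed terms of (\ref{lead}). Its zeros there are
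\[
(g,Y,\tilde Y)=(0,Y_W,Y_{W'}).
\]
By the implicit function theorem each continues uniquely to a simple element of $\Sol(\sigma_\epsilon)$.

No other elements approach $F(\theta)$. To see this, take any sequence of elements tending to $F(\theta)$ as $\epsilon\to0$. Let $\delta$ be the largest value of $|y|^{1/s}$ over the free coefficients $y$, where $s$ is the weight of $y$. If $\delta/\epsilon$ were unbounded, scaling by $\delta$ instead of $\epsilon$ would give a non-zero limit $(g,Y,\tilde Y)$. This limit would have vanishing leading coefficients, $g(m_i)=0$ for all $i$, and $\eta(Y)=\eta(\tilde Y)=0$, contradicting (\ref{isolated}). The variables scaled by $\epsilon$ are thus bounded, and can accumulate only at the zeros above. Hence
\begin{align}
\text{$\Sol(\sigma_\epsilon)$ consists of $\textstyle\sum_{\lambda\subseteq(M^p)}d_\lambda^2$ simple elements.}
\label{complex}
\end{align}

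Taking the adjoint exchanges $Y$ and $\tilde Y$. By uniqueness, the element continued from $(W,W')$ is Hermitian exactly when $W=W'$. Its height is ${\rm odd}(\lambda)$, since the non-zero eigenvalues keep their signs. In the variable $z/\epsilon$ it tends to the differential operator $L_W$. By Abel's formula and (\ref{wronsk}), its label is the $n$ attached to $W$.

It remains to find the charge. Orient the Hermitian couplings by the coefficients of $g$ in increasing degree, followed by the complex free coefficients of $Y$. Orient the target by $h_{11},\ldots,h_{pp}$, followed by the complex entries $h_{ij}$, $i<j$. The real Jacobian of $(g,Y)\mapsto(g(m_i),\eta(Y))$ is
\[
\prod_{i<j}(m_j-m_i)\,\left|\det\frac{\partial\eta}{\partial Y}\right|^2>0.
\]
So for small $\epsilon$ there are exactly $\tau(n,r)$ crossings with label $n$ and height $r$, each of charge $+1$.

\subsection{General axes}

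Surround each element of $\Sol(\sigma)$ by a small ball in the space of lower-order couplings. After a small change of $\sigma$, boundedness keeps all elements inside these balls, and the degree of (\ref{eff}) on each ball is unchanged. The projections belonging to a new zero are close to $\Pi,\Pi'$. Deforming one pair into the other does not move the zeros of $h$, so either pair gives the same local degree.

Total multiplicity in each ball is therefore conserved, and so is total charge when the symbol stays Hermitian. The height is locally constant. For distinct axes the label is too, as the $a_i$ in (\ref{band}) vary continuously.

The space of ordered distinct axes is connected, as is the space of all axes. Subsection 4.2 now gives the sum rule in (i). It also gives (iii), with $\mathcal{N}_r=\sum_n\tau(n,r)$.

The non-zero complex symbols also form a connected set. By (\ref{complex}) the total multiplicity of $\Sol(\sigma)$ is always $\sum_\lambda d_\lambda^2$. Comparing with (\ref{many}), all elements are simple whenever $\sigma$ has $2p$ distinct real zeros. Distinct coplanar axes can be rotated into that position, so they admit only simple elements. Along a path of such axes, each crossing persists with constant charge.

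Given distinct coplanar axes, rotate them into the $xz$-plane so that none is orthogonal to $\hat{\mathbf z}$. Reverse those with negative $z$-component. This at most replaces $T$ by $-T$, which preserves charges because $h(-L)=-h(L)$. Now $e_i=x_i\in(-1,1)$, and the path $e_i=\epsilon x_i$, $0<\epsilon\leq1$, consists of distinct coplanar axes. All charges are thus $+1$, and (ii) follows from the sum rule.

An element $L$ is simple when the natural map $\DD_{p-1}\to{\rm Hom}(\ker L,V/{\rm im}\,L)$ is invertible, which is an algebraic condition. By Chevalley's theorem the symbols with a non-simple element form a constructible set. This set misses a neighbourhood of $\sigma_\epsilon$, so it lies in a hypersurface. The Hermitian symbols are a real form of the space of symbols, and so are not all contained in that hypersurface. Away from it every charge is $\pm1$, which completes (i).

To evaluate $\mathcal{N}_r$ we use equation (3.7) of \cite{krat}. In our notation it states that
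\[
(t_1\cdots t_p)^{-M/2}\sum_{\lambda\subseteq(M^p),\ {\rm odd}(\lambda)=r}s_\lambda(t_1,\ldots,t_p),
\]
with $s_\lambda$ the Schur polynomial, is the irreducible $so(2p)$ character of highest weight
\begin{align}
\Lambda_r=\left(\frac M2,\ldots,\frac M2,\,(-1)^p\left(\frac M2-r\right)\right).
\label{weight}
\end{align}
Thus \emph{$\tau(n,r)$ is the multiplicity of the weight $(a_1,\ldots,a_p)$ in this module}, and $\mathcal{N}_r$ is its dimension. Weyl's formula gives
\[
\mathcal{N}_r=\prod_{1\leq i<j\leq p-1}\frac{(M/2+j)^2-(M/2+i)^2}{j^2-i^2}\;\prod_{i=1}^{p-1}\frac{(M/2+i)^2-(M/2-r)^2}{i^2},
\]
which is (\ref{total}). This completes the proof of Theorem \ref{count}.

\subsection{A non-coplanar example}

Coplanarity cannot be dropped from (ii). Take $p=3$, $N=4$ and
\[
H=f(S^z)^3-(S^+)^3-(S^-)^3+\mathbf{B}\cdot\mathbf{S}-E.
\]
The symbol $z^6+fz^3-1$ has distinct zeros for real $f$. The cubic part and $cT$ are both odd under time reversal, so they differ by a term linear in $\mathbf{S}$. The crossings in this family are therefore those with $n=(1,1,1)$, for which $\tau(n,1)=3$.

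A crossing invariant under rotation by $2\pi/3$ about $\hat{\mathbf z}$ has $\mathbf{B}=B\hat{\mathbf z}$. It splits into the blocks $S^z\in\{0\}$, $\{-2,1\}$ and $\{-1,2\}$, and the last two have off-diagonal entry $-12$. All three blocks must be singular, which gives
\[
E=0,\qquad (B+f)(B+4f)=-72.
\]
For $f^2>32$ there are two real solutions. Both have height $1$, as the two larger blocks have opposite traces. The axes are coplanar at $f=0$, so by the constructibility argument all crossings are simple except at finitely many $f$. Two charges $\pm1$ cannot sum to $3$, so there is also a non-invariant crossing of height $1$, and with it an orbit of three. This makes at least five crossings.

\section{Ground-state crossings}

Putting $r=0$ in (\ref{total}) gives
\[
\mathcal{N}_0=\prod_{0\leq i<j\leq p-1}\frac{M+i+j}{i+j}.
\]
This is positive. So for \emph{every} leading term, the lower-order couplings can be chosen to make the ground state exactly $p$-fold degenerate.

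The weights of an irreducible module are the points in the convex hull of the Weyl orbit of the highest weight which differ from it by an element of the root lattice. For $\Lambda_0$ this shows that $\tau(n,0)>0$ precisely when
\begin{itemize}
\item[$\bullet$] $|n|$ is even, and
\item[$\bullet$] $n/M$ lies in the convex hull of the vectors in $\{0,1\}^p$ with even sum.
\end{itemize}
For any distinct axes each such label carries a ground-state crossing. For coplanar axes no other label does.

For $p=2$ the axes are always coplanar. Here $\mathcal{N}_r=(r+1)(N-r)$, in agreement with \cite{bruno,gt}, and the ground-state labels are $n_1=n_2=q$ with $0\leq q\leq N-1$. For (\ref{pair}), equations (\ref{cphi}) and (\ref{form}) give the known values \cite{garg,kg}
\[
J=(2q+1-N)\sqrt{\Omega(k+2\Omega)}.
\]
As $\Omega\to k/2$ these become the ground-state crossings of \cite{ail}.

For $p=3$ the shapes with $r=0$ are $\lambda=(j,j,0)$, whose Kostka numbers are $0$ or $1$. The line of equally spaced crossings is replaced by the tetrahedron
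\[
|n_1-n_2|\leq n_3\leq n_1+n_2,\qquad |n|\leq2(N-2),\qquad |n|\ \text{even}.
\]
It contains $\binom{N+1}{3}$ labels. For distinct coplanar axes each of them carries exactly one ground-state triplet.

\section{Number-parity effects}

By (\ref{form}) the $a_i$ are integers when $N-p$ is odd, and half-odd integers when $N-p$ is even. Adding one particle shifts the lattice by half a spacing in every direction. This extends the parity-dependent shift in the zeros of the gap found in \cite{ail}.

The effect is sharpest at $a_1=\cdots=a_p=0$, that is for
\begin{align}
H=T+R,\qquad R\in\DD_{p-2}.
\label{centre}
\end{align}
Let the axes be distinct. If $N-p$ is even, no level of (\ref{centre}) is $p$-fold degenerate for any $R$. If $N-p$ is odd, (\ref{rule}) requires $r\equiv pM/2\pmod2$, so a ground-state crossing needs $pM/2$ to be even. Conversely, if $M$ and $pM/2$ are even then $\Lambda_0$ is in the root lattice. Zero is then a weight, and Theorem \ref{count} provides a ground-state crossing. Hence \emph{the ground state of (\ref{centre}) is $p$-fold degenerate for some $R$ if and only if}
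\begin{align}
N\ \text{is odd}\quad(p\ \text{even}),\qquad\qquad N\equiv p-1\pmod4\quad(p\ \text{odd}).
\label{parity}
\end{align}
For $p=2$ this is Kramers degeneracy. For odd $p$ the period in $N$ is four.

Pure $p$th-order tunneling,
\[
H_p=-\left((b_1^\dagger)^pb_2^p+(b_2^\dagger)^pb_1^p\right),
\]
is the symmetrisation of $-2\,{\rm Re}(x+iy)^p$. That polynomial is a product of $p$ pairwise independent real linear forms in $x$ and $y$. So $H_p$ has the form $cT$ with distinct coplanar axes, and the exact count applies.

For $p=3$ and $N\equiv2\pmod4$ there is consequently exactly one $\mathbf{B}$ for which $H_3+\mathbf{B}\cdot\mathbf{S}$ has a ground-state triplet. Rotations by $2\pi/3$ about $\hat{\mathbf z}$ and by $\pi$ about $\hat{\mathbf x}$ preserve $H_3$. By uniqueness they fix $\mathbf{B}$, so $\mathbf{B}=0$. Together with (\ref{parity}) this shows that \emph{the ground state of $H_3$ is triply degenerate if and only if $N\equiv2\pmod4$}.

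These rotations do not themselves force the degeneracy, since the group they generate has no three-dimensional irreducible representation. As a direct check, for $N=6$ the blocks $S^z\in\{-3,0,3\}$, $\{-2,1\}$ and $\{-1,2\}$ have hopping amplitudes $-\sqrt{720}$, $-\sqrt{1440}$ and $-\sqrt{1440}$. Each has lowest eigenvalue $-12\sqrt{10}$.

\section{Conclusion}

The level crossings of the pair-tunneling model are the first case of a structure present in two-well boson models of every order. For distinct axes, $p$-fold crossings lie on the lattice (\ref{form}) and obey the selection rule (\ref{rule}). Their charges at height $r$ reproduce the weight diagram of the $so(2p)$-module (\ref{weight}). For coplanar axes this diagram gives the actual number of crossings. For other axes it is generically a lower bound, which can be exceeded.

Some questions remain. For $p\geq3$ we have not classified crossings of fewer than $p$ levels. The remainder $R$ in (\ref{form}) is restricted to finitely many values, but we have not given these in closed form. It would also be interesting to know whether the hidden symmetry of \cite{gt} has an analogue at higher order.

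\end{document}
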